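# Partitioning random graphs into monochromatic trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which $p$ does every $r$-edge-colouring of $\mathcal G(n,p)$ admit a vertex partition into $r$ monochromatic trees? Bal and DeBiasio raised this question in search of a sparse version of a theorem of Haxell and Kohayakawa. The variant in which the trees may overlap is now well understood, but for $r\ge3$ a partition appears to have been known only for $p$ close to $1$.

We adapt the approach of Bradač and Bucić to the overlapping variant so that it produces disjoint trees. For two colours we prove that there is a sharp threshold at $\sqrt{2\log n/n}$, which confirms the last open case of a conjecture of Bal and DeBiasio. For three colours we prove that the threshold is $(\log n/n)^{1/4}$. For general $r$ we show that it is $n^{-1/k}$ with $k=2^{r+O(\log r)}$.

## 1 Introduction

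Suppose that the edges of a graph $G$ are coloured with $r$ colours. Into how few monochromatic trees can its vertex set be partitioned? Write $\mathrm{tp}_r(G)$ for the answer in the worst colouring, and $\mathrm{tc}_r(G)$ for the corresponding number when the trees may overlap. Erdős, Gyárfás and Pyber [6] studied the partition problem for complete graphs in 1991, and Haxell and Kohayakawa [9] proved that $\mathrm{tp}_r(K_n)\le r$ for large $n$.

Bal and DeBiasio [2] asked how far this theorem extends to random graphs. One cannot hope for fewer than $r$ trees once the graph has an independent set of size $r$. They conjectured [2, Conjecture 8.1] that w.h.p. $\mathrm{tp}_r(\mathcal G(n,p))\le r$ whenever $p\ge(1+\varepsilon)(r\log n/n)^{1/r}$, and showed that this would be best possible. A construction of Ebsen, Mota and Schnitzer (see [12]) refutes the conjecture for every $r\ge3$. For $r=2$, Kohayakawa, Mota and Schacht [12] proved the conclusion for $p\gg\sqrt{\log n/n}$ and left the conjectured constant open. Our first result settles this case.

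**Theorem 1.1.** *For every $\varepsilon>0$, if $p\ge(1+\varepsilon)\sqrt{2\log n/n}$, then w.h.p. $\mathrm{tp}_2(\mathcal G(n,p))\le2$.*

For $r\ge3$, the problem becomes to locate the true threshold (see also [7, Section 1.2]). Progress here has concerned covers. Bucić, Korándi and Sudakov [4] showed that w.h.p. $\mathrm{tc}_r\le r$ if $p>(C\log n/n)^{1/2^r}$, and that w.h.p. $\mathrm{tc}_r>r$ if $p<(c\log n/n)^{4\sqrt r/2^r}$. For three colours, Kohayakawa, Mendonça, Mota and Schülke [11] improved the exponent from $1/8$ to $1/6$. Bradač and Bucić [3] then proved that the threshold for $\mathrm{tc}_3\le3$ is $(\log n/n)^{1/4}$.

Much less is known about partitions. For $p\ge C(\log n/n)^{1/r}$ there are $r$ disjoint monochromatic trees missing only $O(\log n/p)$ vertices [2]. The cycle partitions of Lang and Lo [14] give $\mathrm{tp}_r=O(r^4\log r)$ for $p\ge Cn^{-1/(2r)}$. To our knowledge, however, the only result giving $\mathrm{tp}_r\le r$ for $r\ge3$ is the minimum degree theorem of [2], which needs $p>1-1/(er!)$. We determine the threshold for three colours.

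**Theorem 1.2.** *The threshold for $\mathrm{tp}_3(\mathcal G(n,p))\le3$ is $(\log n/n)^{1/4}$.*

For any number of colours, we match the lower bound of [4] up to a factor polynomial in $r$ in the exponent.

**Theorem 1.3.** *Let $r\ge2$ and $k=10^6r^72^r$. There is $C=C(r)$ such that if $p\ge C(\log n/n)^{1/k}$, then w.h.p. $\mathrm{tp}_r(\mathcal G(n,p))\le r$.*

### The connection to covers of $r$-partite hypergraphs

In [4], each vertex is represented by its $r$ monochromatic components. These form an edge of an $r$-partite hypergraph, and covers of this hypergraph are covers of the graph by components. The key idea of [3] is to record only how a vertex relates to a bounded set of witnesses. Then there are boundedly many types, so every common neighbourhood contains a frequent type. Very frequent types must pairwise intersect, and taking further common neighbourhoods makes rare types more frequent.

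The new obstacle for partitions is that one vertex may hold together components of several colours, while it can belong to only one tree. We overcome it by putting frequency to a second use: a type occurring $\Omega(\log n)$ times can be shared among all the trees. The main work is to show that replacing components by these shareable objects still leaves, essentially, an $r$-partite hypergraph. This gives the following deterministic statement, which implies Theorem 1.3 by Chernoff's bound.

**Theorem 1.4.** *Let $r\ge2$ and $k=10^6r^72^r$. There is $C=C(r)$ such that the following holds for large $n$. If every set of at most $k$ vertices of an $r$-edge-coloured $n$-vertex graph has at least $C\log n$ common neighbours, then the graph has a vertex partition into monochromatic trees of distinct colours.*

In particular, minimum degree $(1-1/(2k))n$ suffices. For large $r$ this improves the bound $(1-1/(er!))n$ from [2]. An example in [2, Section 3.2] shows that Theorem 1.4 fails for $k<2^r$.

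**Notation.** Thresholds are understood up to constant factors, $r$ is fixed, $n$ is large, and logarithms are natural. The property $\mathrm{tp}_r\le r$ is preserved by adding edges, so it is enough to treat the smallest $p$ in each theorem.

**Organisation of the paper.** Section 2 collects tools. Section 3 develops the connection and proves Theorem 1.4. Sections 4 and 5 treat three and two colours.

## 2 Preliminaries

Let $V=V(G)$, and let $G_c$ be the graph of edges of colour $c$. A *$c$-neighbour* is a neighbour in $G_c$, and $N_c(X)$ is the set of vertices with a $c$-neighbour in $X$.

A *labelling* is a partition $V=A_1\cup\dots\cup A_r$; the vertices of $A_c$ have label $c$. A *$c$-core* is a component of $G_c[A_c]$. It *reaches* $v$ if $v$ lies in it or has a $c$-neighbour in it. Note that a $c$-core contains every vertex with label $c$ that it reaches. Random labellings were used in a similar way in [2].

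**Observation 2.1.** *If $t$ cores together reach every vertex, then $V$ has a partition into at most $t$ monochromatic trees, with the colours of these cores.*

Indeed, distinct cores are disjoint, and all other vertices can be attached as leaves.

For a binomial variable $X$ and $0<a<1$, we use the bounds
$$\mathbb P(X\le a\mathbb EX)\le e^{-(1-a+a\log a)\mathbb EX},\qquad \mathbb P(X\ge t)\le(e\,\mathbb EX/t)^t.$$
The first is at most $e^{-\mathbb EX/8}$ for $a=1/2$. The next three lemmas concern $G\sim\mathcal G(n,p)$.

**Lemma 2.2.** *Given an integer $s\ge50\log n/p$, w.h.p. there are at least $ps^2/2$ edges between any two disjoint sets of size $s$.*

*Proof.* The failure probability is at most $n^{2s}e^{-ps^2/8}=o(1)$. ∎

**Lemma 2.3** (cf. [4, Lemma 2.3]). *Let $p=C(\log n/n)^{1/4}$ with $C$ large. W.h.p., whenever $|W|\le3$ and $1\le|T|\le1/p$, at least $|T|np^4/5$ vertices are adjacent to all of $W$ and to some vertex of $T$.*

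*Proof.* Each of the at least $0.8n$ vertices outside $T\cup W$ qualifies independently, with probability at least $|T|p^4/2$. So a given pair $(W,T)$ fails with probability at most $n^{-C^4|T|/20}$, and a union bound applies. ∎

**Lemma 2.4.** *Let $0<\varepsilon\le1$ and $np^2=(2+\varepsilon)\log n$. There is $\gamma=\gamma(\varepsilon)\in(0,1)$ such that w.h.p. the following hold.*

a) *All degrees are $(1+o(1))np$. Any two vertices have at least $\gamma\log n$ common neighbours, and any three have at most $7$.*

b) *If $Y\subseteq N(x)$ for some vertex $x$ and $|Y|\ge(1+\varepsilon/4)\log n/p$, then all but $O(1/p)$ vertices have at least $\gamma\log n$ neighbours in $Y$.*

c) *Every set $S$ of at most $\sqrt{\log n}/p$ vertices spans at most $\gamma|S|\log n/100$ edges.*

*Proof.* a) The degree estimate is standard. For small $\gamma$, a given pair fails with probability at most $n^{-2-\varepsilon/2}$. Some triple fails with probability at most $n^3(np^3)^8=o(1)$.

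b) Expose the edges at $x$; we may assume that there are at most $2np$. Fix $Y$ and a set $T\not\ni x$ of size $j=\lceil100/(\varepsilon p)\rceil$. The number of edges between $T$ and $Y\setminus T$ is binomial, with mean at least $(1+\varepsilon/5)j\log n$. For small $\gamma$ it is below $\gamma j\log n$ with probability at most $n^{-(1+\varepsilon/10)j}$. The sum over $x,Y,T$ is at most $n2^{2np}n^{-\varepsilon j/10}=o(1)$, since $np\le3\log n/p$.

c) A given $S$ fails with probability at most $\big(O(1/\sqrt{\log n})\big)^{\gamma|S|\log n/100}\le n^{-2|S|}$. ∎

We also need five known results. A *transversal* of disjoint sets $V_1,\dots,V_r$ consists of one element from each.

**Theorem 2.5** (Alon [1]). *Let $e_1,f_1,\dots,e_m,f_m$ be transversals of $V_1,\dots,V_r$ such that $e_i\cap f_i=\emptyset$ for all $i$ and $e_i\cap f_j\ne\emptyset$ for all $i<j$. Then $m\le2^r$.*

**Theorem 2.6** (Mader [16]). *A graph of average degree at least $4\kappa$ has a $(\kappa+1)$-connected subgraph.*

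**Theorem 2.7** (Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [5]). *There is an absolute constant $K\ge100$ with the following property. If a graph on at most $n$ vertices is $\lceil K\log n\rceil$-connected, and each vertex is kept independently with probability $1/3$, then w.h.p. the kept vertices induce a connected graph.*

**Theorem 2.8** (Fujita, Furuya, Gyárfás and Tóth [8]). *Every $2$-edge-coloured graph $F$ has a vertex partition into at most $\alpha(F)$ monochromatic trees.*

Let $\mathcal E=\{000,011,101,110\}$.

**Lemma 2.9** (Bradač and Bucić [3, Lemma 4.1]). *If any two edges of a non-empty $3$-partite $3$-graph intersect, then one of the following holds.*

a) *Some vertex lies in all edges.*

b) *There is a transversal meeting every edge in at least two vertices.*

c) *There are vertices $Q_c^0,Q_c^1$ in each part $c$ such that the edges are $\{Q_1^{x_1},Q_2^{x_2},Q_3^{x_3}\}$ for $x\in\mathcal E$.*

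## 3 The connection to hypergraph covering

We begin with Theorem 1.4. Fix a coloured graph as in its statement, and put
$$b=4r^2,\quad L=320r^3,\quad M=400r^32^r,\quad \delta=\frac1{4M},\quad\eta=2^{1-10r}.$$

A *pattern* is a map $\pi\colon X\to[r]$, where $X\subseteq V$ and $|X|\le k$. A vertex $y$ *realises* $\pi$ if $xy$ is an edge of colour $\pi(x)$ for every $x\in X$. Call $\pi$ *popular* if at least $3rk\log n$ vertices realise it, and let $\mathcal P$ be the set of popular patterns. Restrictions of popular patterns are popular. Taking $C=3kr^{k+1}$, the pigeonhole principle shows that every set of at most $k$ vertices is the domain of a popular pattern.

We say that $\pi\in\mathcal P$ *serves $v$ in colour $c$* if either

- $\pi(v)=c$, or
- $|\pi^{-1}(c)|\ge b$ and some popular extension $\sigma$ of $\pi$ has $\sigma(v)=c$.

Our first lemma says that a suitable random pattern is likely to serve any given vertex. Its proof is a sample compression argument, as in [15].

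**Lemma 3.1.** *There is a probability measure $\mu$ on $\mathcal P$ such that, for every vertex $v$, the patterns not serving $v$ have measure at most $\delta$.*

*Proof.* By the minimax theorem, it suffices to show that for every probability measure $\nu$ on $V$, some popular pattern serves a set of $\nu$-measure at least $1-\delta$. Suppose not, and sample $v_1,\dots,v_k$ independently from $\nu$.

Take a popular pattern $\sigma$ on $\{v_1,\dots,v_k\}$. Restrict it by keeping $\min\{b,|\sigma^{-1}(c)|\}$ vertices of $\sigma^{-1}(c)$ for each $c$. The resulting pattern serves every $v_i$. It is described by a list of $rb$ pairs in $[k]\times[r]$, with repetitions allowed.

Now fix such a list and condition on the samples it mentions. If it describes a popular pattern, that pattern serves all other samples with probability at most $(1-\delta)^{k-rb}$. Hence $1\le(rk)^{rb}e^{-\delta(k-rb)}$. This is false, because $rb\log(rk)\le80r^4$ and $\delta(k-rb)\ge k/(8M)>300r^4$. ∎

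Next we define the objects that replace components. Given a colour $c$ and a set $A\subseteq V$, join $\pi,\sigma\in\mathcal P$ if $\pi(x)=\sigma(x)=c$ for some $x\in A$. The components of this graph on $\mathcal P$ are the *$(c,A)$-classes*. A vertex $v$ *touches* such a class if $\pi(v)=c$ for some member $\pi$. A vertex of $A$ touches at most one class, but other vertices may touch many. This ambiguity is what we have to control.

Place each vertex independently and uniformly in one of $2r$ sets $A_c',A_c''$, where $c\in[r]$, and use the labelling $A_c=A_c'\cup A_c''$. Call $\pi$ *$c$-active* if $|\pi^{-1}(c)|<b$ or $\pi^{-1}(c)$ meets $A_c'$. Let $S_c(v)$ be the set of $c$-active patterns serving $v$ in colour $c$. Then
$$\text{if }A\supseteq A_c',\text{ then }v\text{ touches every }(c,A)\text{-class meeting }S_c(v).\tag{1}$$
To see this, take $\pi\in S_c(v)$. If $\pi(v)=c$, there is nothing to prove. Otherwise, a vertex of $\pi^{-1}(c)\cap A_c'$ joins $\pi$ to a popular extension $\sigma$ with $\sigma(v)=c$.

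Define the *loss*
$$\ell_c(v,A)=\mu(S_c(v))-\max_Q\mu(S_c(v)\cap Q),$$
where $Q$ runs over the $(c,A)$-classes, and write $\ell_c(v)=\ell_c(v,A_c)$. The pair $(v,c)$ is *heavy* if $\ell_c(v)\ge\eta$, and *light* otherwise. The next lemma bounds the total heavy loss independently of $n$. It is modelled on the sampling lemma of Karger, Klein and Tarjan [10].

**Lemma 3.2.** *For each colour $c$, the expected sum of $\ell_c(v)$ over heavy pairs $(v,c)$ is at most $20r^2$.*

*Proof.* Condition on $A_c'$, which determines all the sets $S_c(v)$. Each other vertex lies in $A_c''$ independently with probability $1/(2r-1)$. Enumerate $V$ as $v_1,\dots,v_n$, and put
$$\ell_i=\ell_c\big(v_i,\ A_c'\cup(A_c''\cap\{v_1,\dots,v_{i-1}\})\big).$$
Classes only merge as vertices are added, so $\ell_c(v_i)\le\ell_i$. By (1), $\ell_i=0$ if $v_i\in A_c'$.

Suppose that $v_i\in A_c''$ and $\ell_i\ge\eta$. By (1), adding $v_i$ merges all the current classes meeting $S_c(v_i)$. Set aside one of largest measure, and *charge* every pattern in the others. The charged patterns have measure at least $\ell_i$. The class of each charged pattern at least doubles in measure, and its new measure is at least $\eta$.

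A pattern is therefore charged at most $1+\log_2(1/\eta)=10r$ times. Consequently
$$\sum_{i\,:\,v_i\in A_c'',\ \ell_i\ge\eta}\ell_i\le10r.$$
Since $\ell_i$ is determined before we reveal whether $v_i\in A_c''$, taking expectations gives $\mathbb E\sum_{i:\ell_i\ge\eta}\ell_i\le(2r-1)10r$. ∎

*Proof of Theorem 1.4.* We can fix the sets $A_c',A_c''$ so that:

1. every popular pattern has a realiser in every $A_c$;
2. the patterns that are active in all colours have measure at least $3/4$;
3. the losses of all heavy pairs sum to at most $L/4$.

Indeed, the first property fails with probability at most $r(rn+1)^kn^{-3k}=o(1)$. A given pattern is inactive in some colour with probability at most $r(1-1/(2r))^b\le re^{-2r}\le1/16$. By Markov's inequality and Lemma 3.2, each of the other two properties fails with probability at most $1/4$.

Define an $r$-partite $r$-graph as follows. Part $c$ consists of the $(c,A_c)$-classes and one spare vertex. Each $v\in V$ gives an edge $\mathrm{ed}(v)$. Its vertex $\mathrm{ed}(v)^c$ in part $c$ is a class $Q$ that meets $S_c(v)$ and maximises $\mu(Q\cap S_c(v))$; if $S_c(v)$ is empty, it is the spare vertex. Each $\pi\in\mathcal P$ gives a transversal $\mathrm{tr}(\pi)$, formed by the $r$ classes containing $\pi$.

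We claim that there is a $\pi$ such that every vertex touches a class in $\mathrm{tr}(\pi)$. This will finish the proof. Indeed, choose a realiser in $A_c$ for each pattern of a $(c,A_c)$-class. If two patterns are joined by $x\in A_c$, their realisers are $c$-neighbours of $x$. So all the chosen realisers lie in one $c$-core, which reaches every vertex touching the class. Observation 2.1 then applies.

Suppose that the claim is false. A pattern is *stray* for $(v,c)$ if it lies in $S_c(v)\setminus\mathrm{ed}(v)^c$; these patterns have measure $\ell_c(v)$. Call a pattern *good* if it is active in all colours and is stray for at most $L$ heavy pairs. By properties 2 and 3 and Markov's inequality, good patterns have measure at least $1/2$.

Choose $\pi_1,z_1,\dots,\pi_M,z_M$ in turn. Let $\pi_j$ be a good pattern that serves $z_1,\dots,z_{j-1}$ and is stray for no light pair $(z_i,c)$ with $i<j$. One exists because $M\delta+rM\eta\le1/4+1/8<1/2$. Let $z_j$ be a vertex touching no class in $\mathrm{tr}(\pi_j)$.

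By (1), $\mathrm{ed}(z_j)\cap\mathrm{tr}(\pi_j)=\emptyset$. For $i<j$ we have $\pi_j\in S_c(z_i)$ for some $c$, so (1) also gives $z_i\ne z_j$. Moreover, either $\mathrm{ed}(z_i)$ meets $\mathrm{tr}(\pi_j)$, or $\pi_j$ is stray for the heavy pair $(z_i,c)$.

For each $j$, the second alternative occurs for at most $L$ indices $i<j$. By greedy colouring, there are at least $M/(L+1)>2^r$ indices among which it never occurs. They contradict Theorem 2.5. ∎

For exact thresholds we need a refinement, in which the hypergraph is intersecting. From now on let $\lambda=\lceil K\log n\rceil$, with $K$ from Theorem 2.7. A *$c$-block* is the vertex set of a $\lambda$-connected subgraph of $G_c$.

**Lemma 3.3.** *The vertices of any graph $F$ can be partitioned into classes, each a singleton or contained in a $\lambda$-connected subgraph, so that any $t$ vertices span at most $4\lambda t$ edges joining different classes.*

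*Proof.* Consider the maximal vertex sets inducing $\lambda$-connected subgraphs. We claim that every non-empty family $\mathcal B$ of them has a member sharing at most $2\lambda$ vertices with the union of the others.

For $\mathcal X\subseteq\mathcal B$, let $\partial\mathcal X=\bigcup\mathcal X\cap\bigcup(\mathcal B\setminus\mathcal X)$. Take a minimal non-empty $\mathcal X$ with $|\partial\mathcal X|\le2\lambda$; one exists because $\partial\mathcal B=\emptyset$. Suppose that $|\mathcal X|\ge2$. By maximality of the members, some set $Y$ of fewer than $\lambda$ vertices disconnects $F[\bigcup\mathcal X]$. Every member stays connected after deleting $Y$. So $\mathcal X$ splits into non-empty families $\mathcal X_1,\mathcal X_2$ whose unions meet only in $Y$. One of these unions, say the first, contains at most $\lambda$ vertices of $\partial\mathcal X\setminus Y$. Then $|\partial\mathcal X_1|\le2\lambda$, a contradiction. This proves the claim.

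We can therefore list the maximal sets as $B_1,B_2,\dots$ so that each has at most $2\lambda$ vertices in later sets. Classify each vertex by the last $B_i$ containing it, and make vertices in no $B_i$ singleton classes.

If the asserted bound fails, Theorem 2.6 gives a $(2\lambda+1)$-connected subgraph $J$ all of whose edges join different classes. It lies in some $B_i$. Deleting the at most $2\lambda$ vertices of $B_i$ that lie in later sets leaves an edge of $J$. Its ends are in the same class, a contradiction. ∎

Apply this lemma to each $G_c$, and now let $\mathrm{ed}(v)$ be the transversal formed by the $r$ classes containing $v$.

**Lemma 3.4.** *Let $s=\lceil20r\lambda/p\rceil$. W.h.p., for every $r$-edge-colouring of $\mathcal G(n,p)$, one can discard at most $2\cdot4^rs$ vertices so that the remaining edges $\mathrm{ed}(v)$ pairwise intersect.*

*Proof.* Take a maximal family of disjoint pairs $(u_i,v_i)$ with $\mathrm{ed}(u_i)\cap\mathrm{ed}(v_i)=\emptyset$. If there are fewer than $4^rs$ pairs, discard their vertices.

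Otherwise, give every class an independent random sign. With probability $4^{-r}$, all classes of $u_i$ are positive and all classes of $v_i$ are negative. Some choice of signs therefore yields disjoint sets $X,X'$ of size $s$ such that no class meets both. Lemma 3.3 allows at most $8r\lambda s<ps^2/2$ edges between $X$ and $X'$. This contradicts Lemma 2.2. ∎

Finally, let $\mathrm{cl}_c^\theta(X)$ be the set obtained from $X$ by repeatedly adding any vertex with at least $\theta$ $c$-neighbours in the current set. Every vertex outside $\mathrm{cl}_c^\theta(X)$ has fewer than $\theta$ $c$-neighbours in it.

**Lemma 3.5.** *Suppose that the vertices are labelled independently.*

a) *If each vertex of a given $c$-block has label $c$ with probability at least $1/3$, then w.h.p. some $c$-core reaches the whole block.*

b) *If each vertex of $\mathrm{cl}_c^\theta(X)$ has label $c$ with probability at least $1-q$, where $q^\theta\le n^{-2}$, then w.h.p. every $c$-core reaching all of $X$ reaches all of $\mathrm{cl}_c^\theta(X)$.*

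*Proof.* a) We may couple the labelling so that $A_c$ contains a random subset of the block, sampled at rate $1/3$. By Theorem 2.7, w.h.p. this subset lies in one core. Each vertex of the block has a $c$-neighbour in it with probability at least $1-(2/3)^\lambda\ge1-n^{-3}$.

b) Fix the order in which vertices are added. W.h.p. each added vertex has a $c$-neighbour with label $c$ in $X$ or among the earlier added vertices. The statement follows by induction. ∎

## 4 Three colours

The lower bound in Theorem 1.2 follows from $\mathrm{tp}_3\ge\mathrm{tc}_3$ and the construction of Ebsen, Mota and Schnitzer; see [3, Theorem 1.1].

For the upper bound, let $p=C(\log n/n)^{1/4}$, and let $G$ satisfy Lemmas 2.3 and 3.4. Suppose that some colouring has no partition into at most three monochromatic trees. Let $m=128s+6$, with $s$ from Lemma 3.4. Then $m\le K'\log n/p$ for an absolute constant $K'$, and we take $C$ large compared with $K$ and $K'$.

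A *$c$-cluster* is either the empty set or a set $\mathrm{cl}_c^\lambda(B)$ with $B$ a $c$-block. We record what the absence of a partition says about clusters.

**Lemma 4.1.**

a) *No three clusters cover $V$.*

b) *Let $Z$ be the complement of the union of two clusters, of the two colours other than $c$. Join two vertices of $Z$ if they have at least $\lambda$ common $c$-neighbours. The resulting graph on $Z$ is disconnected.*

c) *Let $R$ be a $c$-cluster and $F\subseteq R$, or let $R$ be the union of two $c$-clusters and let $F$ consist of one vertex lying in both. Then there are a set $R^+\supseteq R\cup N_c(F)$ and three vertices with fewer than $9\lambda$ common neighbours in $R^+\setminus F$.*

*Proof.* In each part, we turn a counterexample into a labelling that contradicts Observation 2.1. Labels that we do not prescribe are independent and uniform.

a) By Lemma 3.5, w.h.p. each cluster is reached by a single core.

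b) Suppose that the graph is connected, and give $Z$ label $c$. W.h.p. every joined pair has a common $c$-neighbour with label $c$, so $Z$ lies in one core. By Lemma 3.5, two more cores reach the two clusters.

c) Put $R^+=\mathrm{cl}_c^\lambda(R\cup N_c(F))$. Define a $2$-edge-coloured graph $\Gamma$ on $V\setminus R^+$ as follows. Join two vertices if, for some $c'\ne c$, they have at least $\lambda$ common $c'$-neighbours in $R^+\setminus F$, and colour the edge with one such $c'$.

Suppose that $\Gamma$ has an independent triple $W$. A common neighbour of $W$ in $R^+\setminus F$ sends to $W$ either an edge of colour $c$ or two edges of the same other colour. There are fewer than $3\lambda$ vertices of the first kind and fewer than $6\lambda$ of the second. So $W$ is the required triple.

Otherwise, Theorem 2.8 partitions $\Gamma$ into at most two monochromatic trees. Label each tree with its colour, and give $F$ label $c$. As in b), w.h.p. each tree lies in one core. By Lemma 3.5, w.h.p. one $c$-core reaches $R$; in the case of two clusters, their cores both contain $F$ and so coincide. This core contains $F$, so it reaches $N_c(F)$, and w.h.p. it reaches $R^+$. Three cores now reach every vertex. ∎

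The next lemma plays the role of the levels in [3]. This kind of bootstrapping goes back to [13] and [4].

**Lemma 4.2.** *Let $1\le|D|\le m$, and let $\mathcal W$ be a family of at most $11$ sets, each of at most three vertices. Then there is $t\in D$ such that, for every $W\in\mathcal W$, the set $W\cup\{t\}$ has more than $15\lambda$ common neighbours outside $D$.*

*Proof.* Otherwise one $W$ fails for all vertices of a set $T\subseteq D$ of size $\min\{\lceil|D|/11\rceil,\lfloor1/p\rfloor\}$. By Lemma 2.3,
$$C^4|T|\log n/5\le|D|+15\lambda|T|.$$
But $|D|\le2K'|T|\log n$, so this is impossible for large $C$. ∎

*Proof of Theorem 1.2.* Apply Lemma 2.9 to the intersecting hypergraph given by Lemma 3.4. Its conclusion involves at most six classes. Replace each by a cluster of its colour that contains it. If there is none, the class is a singleton; we discard that vertex and use the empty cluster. At most $m$ vertices have now been discarded. The three cases below follow the plan of [3, Lemma 4.3].

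**Case a.** *Some cluster misses at most $m$ vertices.*

Lemma 4.1 c), with $F=\emptyset$, gives three vertices with fewer than $m+9\lambda$ common neighbours. However, Lemma 2.3 with $|T|=\lfloor1/p\rfloor$ shows that any three vertices have at least $C^4\log n/(10p)>m+9\lambda+1$ common neighbours.

**Case b.** *There are clusters $R_1,R_2,R_3$ of colours $1,2,3$ such that the set $D$ of vertices lying in at most one of them has size at most $m$.*

By Lemma 4.1 a), $D\ne\emptyset$. For each $c$, let $Z_c$ be the set of vertices outside both clusters other than $R_c$. Fix $z_c^0,z_c^1\in Z_c$ in different components of the graph in Lemma 4.1 b). Also apply Lemma 4.1 c) with $R=R_c$ and $F=F_c=R_c\cap D$, obtaining a set $R_c^+$ and a triple $W_c$.

Let $\mathcal W$ consist of $W_1,W_2,W_3$ and the eight sets $\{z_1^{x_1},z_2^{x_2},z_3^{x_3}\}$ with $x\in\{0,1\}^3$. We show that no $t\in D$ satisfies Lemma 4.2.

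Suppose first that $t$ lies in none of the three clusters. Then $t\in Z_c$ for every $c$. Choose $z_c\in\{z_c^0,z_c^1\}$ in a different component from $t$. A common neighbour $y\notin D$ of $t,z_1,z_2,z_3$ lies, for some $c$, in both clusters other than $R_c$. Fewer than $\lambda$ such vertices $y$ send colour $c$ to both $t$ and $z_c$. As $t,z_c\in Z_c$, fewer than $4\lambda$ send another colour to $t$ or $z_c$. Summing over $c$ gives fewer than $15\lambda$ vertices.

Now suppose that $t\in F_c$, and let $y\notin D$ be a common neighbour of $W_c\cup\{t\}$. Fewer than $9\lambda$ such vertices lie in $R_c^+$. If $y\notin R_c^+$, then $yt$ does not have colour $c$, and $y$ lies in both clusters other than $R_c$. Since $t$ lies in neither of these, there are fewer than $2\lambda$ such $y$. The total is again below $15\lambda$.

**Case c.** *There are $c$-clusters $R_c^0,R_c^1$, for $c\in[3]$, such that $D=V\setminus\bigcup_{x\in\mathcal E}I_x$ has size at most $m$, where $I_x=\bigcap_cR_c^{x_c}$.*

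If $R_c^0$ and $R_c^1$ share a vertex, apply Lemma 4.1 c) to their union, which misses at most $m$ vertices. This gives a contradiction as in Case a. So the two clusters of each colour are disjoint.

Put $U_x=\bigcup_cR_c^{x_c}$. By Lemma 4.1 a), for each $x\in\mathcal E$ there is a vertex $z_x\notin U_x$. Any two members of $\mathcal E$ agree in some coordinate, so $z_x\in D$ and $D\ne\emptyset$.

We claim that each $t\in D$ lies outside $U_x$ for some $x\in\mathcal E$. By disjointness, there is $x\in\{0,1\}^3$ with $t\notin U_x$. Suppose that $x$ has odd weight. Its complement $\bar x$ belongs to $\mathcal E$, so $t\notin I_{\bar x}$. Thus $t$ avoids both clusters of some colour, and we may flip that coordinate of $x$. This proves the claim.

Given $t\in D$, take such an $x$ and let $W=\{z_{x'}:x'\in\mathcal E\setminus\{x\}\}$. For every $x'\in\mathcal E$, the set $W\cup\{t\}$ contains a vertex outside $U_{x'}$. That vertex has fewer than $3\lambda$ neighbours in $I_{x'}$. So $W\cup\{t\}$ has fewer than $12\lambda$ common neighbours outside $D$. There are only four possible sets $W$, which contradicts Lemma 4.2. ∎

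## 5 Two colours

Let $np^2=(2+\varepsilon)\log n$ with $0<\varepsilon\le1$, and let $G$ satisfy Lemmas 2.4 and 3.4. Fix a red–blue colouring, and put $d=np$ and $\theta=\gamma\log n/10$. Note that Lemma 2.4 b) applies to every subset of a neighbourhood that has size at least $(1/2-o(1))d$.

Common neighbourhoods are now too small for a uniform labelling, so we use a lower closure threshold and a biased labelling. A *weak $c$-cluster* is a set $\mathrm{cl}_c^\theta(X)$, where $X$ is a $c$-block or consists of a vertex and all its $c$-neighbours.

**Lemma 5.1.** *Some weak cluster contains at least half of the neighbours of every vertex.*

*Proof.* A bipartite graph whose edges pairwise intersect is a star. So by Lemma 3.4 some block, say a red one, misses only $O(\log n/p)=O(d)$ vertices. Let $R$ be the weak red cluster it generates, and let $D=V\setminus R$. We may assume that some vertex $z$ has more than half of its neighbours in $D$.

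Only boundedly many vertices have more than $d/10$ neighbours in $D$. Indeed, if $j$ vertices do, then Lemma 2.4 a) gives $jd/10\le2|D|+7j^4$, which fails for a large constant $j$. Choose $y\in D$ with at most $d/10$ neighbours in $D$. It has fewer than $\theta$ red neighbours in $R$, so it has a set $X\subseteq R$ of at least $0.8d$ blue neighbours.

Let $B$ be the weak blue cluster generated by $y$ and its blue neighbours. By Lemma 2.4 b), all but $O(1/p)$ vertices of $D$ have at least $10\theta$ neighbours in $X$. For each of them, fewer than $\theta$ of these edges are red. Hence $|D\setminus B|=O(1/p)=o(d)$.

The set $Y=N(z)\cap D\cap B$ therefore has size at least $(1/2-o(1))d$. Again by Lemma 2.4 b), all but $O(1/p)$ vertices of $R\setminus B$ have at least $10\theta$ neighbours in $Y$, and hence at least $9\theta$ red ones. There are at most $\theta|Y|\le2\theta d$ red edges between $Y$ and $R$. Thus
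$$|V\setminus B|\le2d/9+o(d)<d/3,$$
and $B$ has the required property. ∎

*Proof of Theorem 1.1.* Let $R$ be the weak cluster from Lemma 5.1, say red, and let $D=V\setminus R$. Label $D$ blue. Label each vertex of $R$ independently, blue with probability $q=e^{-30/\gamma}$ and red otherwise.

We have $q^\theta=n^{-3}$. By Lemma 3.5, a red core reaches all of $R$ with probability at least $1-q-o(1)$; if $R$ is generated by a vertex and its red neighbours, we use the event that this vertex is labelled red. By Observation 2.1, it remains to show that if $D\ne\emptyset$, then w.h.p. $D$ lies in one blue core.

Call two vertices of $D$ *linked* if they have at least $\theta$ common blue neighbours in $R$. This holds whenever they have at least $5\theta$ common neighbours in $R$. We claim that each $z\in D$ is linked to all but at most $|D|/25$ of the other vertices of $D$.

If $|D|>\sqrt{\log n}/p$, this follows from Lemma 2.4 b) applied to $N(z)\cap R$. Otherwise, by Lemma 2.4 c), at most $|D|/25$ vertices of $D$ have $5\theta$ or more neighbours in $D$. By Lemma 2.4 a), each remaining vertex of $D$ is linked to all other vertices of $D$. This proves the claim.

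A link *fails* if none of the common blue neighbours in $R$ of its two vertices is labelled blue. Let $h=\lceil40/(q\gamma)\rceil$. If $|D|<8h$, then w.h.p. no link fails, since each fails with probability at most $(1-q)^\theta=o(1)$.

Suppose that $|D|\ge8h$. By Lemma 2.4 a), any $h$ links at a vertex $z$ involve at least $h\theta-7h^2\ge h\theta/2$ vertices of $R$. So they all fail with probability at most $e^{-qh\theta/2}\le n^{-2}$. By Markov's inequality applied to the number of $h$-sets of failed links, at least $|D|/4$ links at $z$ fail with probability at most
$$n^{-2}\binom{|D|}{h}\Big/\binom{\lceil|D|/4\rceil}{h}\le8^hn^{-2}.$$

In either case, w.h.p. the blue core of every $z\in D$ contains more than half of $D$. These cores must therefore coincide. ∎

## 6 Concluding remarks and open problems

For two and three colours, our results show that requiring the $r$ trees to be disjoint does not change the order of the threshold. For $r\ge4$ we have not determined the threshold exactly. Theorem 1.3 and the lower bound of [4] leave a factor polynomial in $r$ in the exponent.

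**Question 6.1.** Do $\mathrm{tp}_r(\mathcal G(n,p))\le r$ and $\mathrm{tc}_r(\mathcal G(n,p))\le r$ have the same threshold for every $r$?

The factor $r^7$ in Theorem 1.4 comes from the compression step in Lemma 3.1 and from the stray patterns. Neither is needed for covers, where $2^r$ is the correct value [4].

**Question 6.2.** Does Theorem 1.4 hold with $k=2^r$?

Finally, $\sqrt{2\log n/n}$ is also the point at which $\mathcal G(n,p)$ acquires diameter two. It would be interesting to know whether, in the random graph process, diameter two and $\mathrm{tp}_2\le2$ w.h.p. appear with the same edge.
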